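\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
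\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cHom}{\mathcal H om}
\newcommand{\cEnd}{\mathcal E nd}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bA}{\mathbf A}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sN}{\mathsf N}
\newcommand{\sF}{\mathsf F}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ft}{\mathfrak t}

\title[Natural sheaves and logarithmic DT invariants]{Natural Sheaves and K-theoretic Logarithmic Donaldson--Thomas Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a simple normal crossings divisor in a smooth projective threefold $X$. Guzman proved that the zero dimensional logarithmic Donaldson--Thomas series of $(X,D)$ is a power of the MacMahon function. We prove the K-theoretic refinement of this formula for the logarithmic Quot schemes of points of an arbitrary vector bundle. It is an integral identity in the K-theory of the symmetric products of $X$. It holds equivariantly, without properness or projectivity, and in logarithmically smooth families with singular fibres. For quasi-projective pairs we also determine the image of the virtual class in the equivariant Chow group of the symmetric product. The proof computes the Grothendieck group of the sheaves on symmetric products that are natural for \'etale maps, and uses this to reduce to the known formula for $\A^3$.
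\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Let $X$ be a smooth projective complex threefold with a simple normal crossings (snc) divisor $D$. Put $T=T_X(-\log D)$ and $K=\det T^\vee$. Maulik and Ranganathan \cite{MR} constructed the logarithmic Hilbert scheme of points $\Hilb^n(X,D)$ with its virtual class, and predicted the following evaluation.

\begin{theo}[Guzman \cite{Gu}]\label{guzman}
With $M(q)=\prod_{m\geq1}(1-q^m)^{-m}$,
\[
\sum_{n\geq0}q^n\deg[\Hilb^n(X,D)]^\vir=M(-q)^{\int_Xc_3(T\otimes K)}.
\]
\end{theo}

The case $D=\emptyset$ is due to Li \cite{Li} and Levine--Pandharipande \cite{LP}, and the case of smooth $D$ is in \cite{LP}. Several refinements are known when the boundary is empty or smooth. Okounkov \cite{Ok} proved Nekrasov's K-theoretic formula for $D=\emptyset$. Fasola, Monavari and Ricolfi \cite{FMR} proved its higher rank version on $\A^3$, conjectured by Awata and Kanno. Mizyuk \cite{Mi} constructed virtual classes on the Quot schemes of points of any vector bundle on a projective threefold without boundary, and computed their degrees. Most recently, Liu \cite{Liu} computed the torus equivariant K-theoretic series of the fourfold $\operatorname{Tot}(K)$ when $D$ is smooth.

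We prove a formula which allows any snc boundary and any rank, and which determines K-theory classes rather than their Euler characteristics. We work with a \emph{logarithmic family} of threefolds $X\to S$, with relative logarithmic tangent bundle $T$ (Definition \ref{logfam}). Examples are snc pairs, snc pairs with an action of a group $G$ (take $S=BG$), snc degenerations of pairs, and their central fibres.

Let $E$ be a vector bundle of rank $r\geq1$ on $X$. As in \cite{MR}, the logarithmic Quot scheme $\Quot^n_{\log}(E)$ of length $n$ quotients depends on a polyhedral choice, which we call a \emph{model}. It has a virtual structure sheaf $\cO^\vir$ and a proper Hilbert--Chow map
\[
\HC\colon\Quot^n_{\log}(E)\longrightarrow\Sym^nX.
\]
Here and below, powers and symmetric powers of a family are taken over its base. If $\cQ$ is the universal quotient and $\pi$ is the projection to the Quot scheme, put
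\[
\Theta=\bigl(\det\pi_*\cHom(E,\cQ)\bigr)^{-1}.
\]
For a line bundle $L$ on $X$, let $L^{(n)}$ be the descent of $L^{\boxtimes n}$ to $\Sym^nX$. When $L^2=K^{-r}$, the class $\cO^\vir\otimes\Theta\otimes L^{(n)}$ is the symmetrized virtual structure sheaf of Nekrasov and Okounkov (Remark \ref{twist}). We allow any $L$, so no square root is needed.

For a partition $\lambda\vdash n$ with $k=\ell(\lambda)$ parts, let $A_\lambda\subset\fS_k$ be the group permuting equal parts, and define
\[
\delta_\lambda\colon X^k\to\Sym^nX,\qquad(x_i)\mapsto\textstyle\sum\lambda_ix_i.
\]
For $\mathbb Z/2$-graded vector bundles $V_m$ on $X$, set
\begin{equation}\label{Exp}
\Exp\Bigl(\sum_{m\geq1}V_mq^m\Bigr)=\sum_\lambda q^{|\lambda|}\Bigl[\bigl(\delta_{\lambda*}(V_{\lambda_1}\boxtimes\dots\boxtimes V_{\lambda_k})\bigr)^{A_\lambda}\Bigr].
\end{equation}
Permutations act with Koszul signs, and odd summands count negatively. The coefficient of $q^n$ lies in $G_0(\Sym^nX)$, the Grothendieck group of coherent sheaves. Finally, with $\Lambda_{-1}=\sum_i(-1)^i\Lambda^i$, put
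\[
\sF_r(q)=-\frac{q\,(1+K+\dots+K^{r-1})\,\Lambda_{-1}(T\otimes K)}{(1-q)(1-qK^r)}.
\]

\begin{theo}\label{main}
Let $X\to S$ be a logarithmic family of threefolds, $E$ a vector bundle of rank $r$ on $X$, and $L$ a line bundle on $X$. For any choice of models,
\[
\sum_{n\geq0}\bigl((-1)^rq\bigr)^n\,\HC_*\bigl(\cO^\vir\otimes\Theta\otimes L^{(n)}\bigr)=\Exp\bigl(\sF_r(qL)\bigr)
\]
in $\prod_nG_0(\Sym^nX)\,q^n$.
\end{theo}

Taking Euler characteristics gives Nekrasov's formula for snc pairs in every rank.

\begin{cor}\label{nekrasov}
Let $(X,D)$ be a proper snc threefold pair. Let a linear algebraic group $G$ act on $X$, $E$ and $L$, preserving each component of $D$. Then
\[
Z(X,D):=\sum_{n\geq0}\bigl((-1)^rq\bigr)^n\chi\bigl(\Quot^n_{\log}(E),\cO^\vir\otimes\Theta\otimes L^{(n)}\bigr)=\Exp\chi\bigl(X,\sF_r(qL)\bigr),
\]
where $\Exp$ is the plethystic exponential of $R(G)[[q]]$.
\end{cor}

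For $r=1$, smooth $D$ and a torus $G$, the symmetrized form of this formula is the dimensional reduction of the one in \cite[Theorem 1.3]{Liu}.

The leading term of Theorem \ref{main} determines the image of the virtual cycle. We define that cycle on the \emph{quasi-projective models} of Section \ref{cycles}. Every model is refined by one of these.

\begin{theo}\label{chow}
Let $(X,D)$ be a quasi-projective snc threefold pair, with an action of a connected linear algebraic group $G$ and an equivariant vector bundle $E$ of rank $r$. For all quasi-projective models, and for all models if $E=\cO$,
\[
\sum_{n\geq0}\bigl((-1)^rq\bigr)^n\HC_*[\Quot^n_{\log}(E)]^\vir=\exp\Bigl(r\sum_{m\geq1}\frac{\sigma_2(m)}m\,q^m\,\delta_{(m)*}c_3(T\otimes K)\Bigr)
\]
in $\prod_nA_0^G(\Sym^nX)_{\mathbb Q}\,q^n$. Here $\sigma_2(m)=\sum_{a\mid m}a^2$, and the product is induced by addition of cycles. If $X$ is projective, the series of degrees of the virtual classes is therefore
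\[
M\bigl((-1)^rq\bigr)^{r\int_Xc_3(T\otimes K)}.
\]
\end{theo}

The last statement for $E=\cO$ is Theorem \ref{guzman}. We do not use that theorem, or any degeneration formula. In fact $Z(X,D)$ does not respect the relations of Guzman's logarithmic cobordism group (Example \ref{notcob}).

Our replacement for cobordism is the Grothendieck group $\sN_n$ of sheaves which are defined on $\Sym^nY$ for every smooth family $Y\to B$, compatibly with \'etale maps. We find generators for $\sN_n$ and show that an element is determined by its characters on disjoint unions of affine spaces. The formula of \cite{FMR} for $\A^3$, which is our only enumerative input, then holds in every smooth family. The logarithmic Quot scheme is open in the Quot scheme of one such family, the interior of the universal expansion. The generators of $\sN_n$ are easy to push forward from there to $\Sym^nX$. The same argument treats tautological insertions (Theorem \ref{insertions}).

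The idea of writing the pushforward to the symmetric product as an exponential is Okounkov's \cite{Ok}; see also \cite{Re}. Our naturality condition is modelled on Cliff's universal factorization algebras \cite{Cl}. Lemma \ref{jets} is an algebraic version of the finite order theorem for natural bundles \cite{PT,ET}.

\subsection{Conventions}
All schemes, algebraic spaces and stacks are of finite type over $\C$. Pushforwards of K-theory classes are derived.

\section{The group $\sN_n$ of natural sheaves}\label{natural}

Fix integers $d,r\geq1$.

\begin{defn}
A \emph{test family} $\bY=(Y\to B,E)$ consists of a scheme $B$, a smooth separated algebraic space $Y\to B$ of relative dimension $d$, and a rank $r$ vector bundle $E$ on $Y$. A \emph{morphism} $\phi\colon\bY\to\bY'$ consists of a map $B\to B'$, an \'etale $B$-map $Y\to Y'\times_{B'}B$, and an isomorphism $E\cong\phi^*E'$. We call $\phi$ \emph{flat} if $B\to B'$ is flat.
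\end{defn}

Write $\bA=(\A^d\to\operatorname{Spec}\C,\cO^r)$. Let $\bA_k$ be the family over $\operatorname{Spec}\C$ consisting of $k$ disjoint copies of $\bA$. Let $\Quot^n(\bY)$ be the relative Quot space of length $n$ quotients of $E$. Its Hilbert--Chow map $h\colon\Quot^n(\bY)\to\Sym^nY$ is proper. For a morphism $\phi$, let $\Sym^n_\phi\subset\Sym^nY$ be the open set of cycles on whose support $\phi$ is injective.

\begin{lem}\label{etale}
The map $\Sym^n_\phi\to(\Sym^nY')\times_{B'}B$ is \'etale. Over $\Sym^n_\phi$, the maps $\delta_\lambda$ and $h$ for $\bY$ are the base changes of those for $\bY'$.
\end{lem}
\begin{proof}
All the constructions commute with base change, so assume $B=B'$. The completion of $\Sym^nY$ at a cycle depends only on the completions of $Y\to B$ at the points of its support. This gives the first claim.

Let $z\colon P\to\Sym^n_\phi$ be a map from a scheme. Its support $Z\subset Y_P$ is finite over $P$. The map $Z\to Y'_P$ is proper, unramified and universally injective, hence a closed embedding. Thus $\phi$ identifies the formal neighbourhoods of $Z$ and $\phi(Z)$. A tuple of sections, or a quotient of $E'$, with cycle $\phi(z)$ therefore has a unique lift supported on $Z$. The cycle of the lift agrees with $z$ on geometric points and has the same image under an \'etale map, so it equals $z$.
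\end{proof}

A \emph{chart} at a closed point $z\in\Sym^nY$ is a diagram $\bY\xleftarrow{u}\bY_1\xrightarrow{\alpha}\bA$, with $u$ the identity on $B$, together with a lift of $z$ to $\Sym^n_u\cap\Sym^n_\alpha$. Both legs are flat. Charts exist: take the disjoint union of \'etale coordinate neighbourhoods of the points of $z$ on which $E$ is trivial, and translate the coordinates so that these points have distinct images in $\A^d$.

\begin{defn}
A \emph{natural sheaf} $F$ of degree $n$ assigns to each test family a coherent sheaf $F_\bY$ on $\Sym^nY$. It assigns to each morphism $\phi$ an isomorphism $\phi^*F_{\bY'}\to F_\bY$ over $\Sym^n_\phi$, compatibly with composition.
\end{defn}

\begin{lem}\label{flat}
Suppose given sheaves $F_\bY$ and maps $\phi^*F_{\bY'}\to F_\bY$ over $\Sym^n_\phi$, compatible with composition. If these maps are isomorphisms for flat $\phi$, then $F$ is natural.
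\end{lem}
\begin{proof}
Given $\phi$ and $z\in\Sym^n_\phi$, choose a chart at $\phi(z)$. It pulls back to a chart at $z$. In these charts the map for $\phi$ becomes the identity of the pullback of $F_\bA$.
\end{proof}

In particular, kernels and cokernels formed family by family are natural. So natural sheaves of degree $n$ form an abelian category on which each functor $F\mapsto F_\bY$ is exact. We define $\sN_n$ to be its Grothendieck group.

Now let $\cY\to\cB$ be a smooth, separated, representable morphism of algebraic stacks of relative dimension $d$, with a rank $r$ bundle on $\cY$. By descent, a natural sheaf gives a coherent sheaf on $\Sym^n\cY$. We obtain a homomorphism
\begin{equation}\label{eval}
\sN_n\longrightarrow G_0(\Sym^n\cY).
\end{equation}
Taking $\cB=BG$, we see that $F_\bY$ is equivariant for any group $G$ acting on $\bY$.

\section{Generators for $\sN_n$}\label{generators}

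Put $\Gamma=GL_d\times GL_r$ and $\Gamma_\lambda=\Gamma^k\rtimes A_\lambda$, where $k=\ell(\lambda)$. Through the frame bundles of $T_{Y/B}$ and $E$, a representation $V$ of $\Gamma_\lambda$ gives an $A_\lambda$-equivariant bundle $V(T_{Y/B},E)$ on $Y^k$. By Lemma \ref{etale},
\[
\langle\lambda,V\rangle_\bY=\bigl(\delta_{\lambda*}V(T_{Y/B},E)\bigr)^{A_\lambda}
\]
is a natural sheaf.

We also need invariants. The group $\Gamma_\lambda$ acts on $\bA_k$ and preserves the component
\begin{equation}\label{component}
\Sym^{\lambda_1}\A^d\times\dots\times\Sym^{\lambda_k}\A^d
\end{equation}
of its $n$th symmetric power. Grade by the central $\mathbb G_m$ which scales all copies of $\A^d$, so that linear functions have degree one. The sections of a natural sheaf over \eqref{component} then have finite dimensional graded pieces, in degrees bounded below. This defines a homomorphism
\[
\chi_\lambda\colon\sN_n\longrightarrow\widehat R(\Gamma_\lambda)
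\]
to the corresponding completion of the representation ring.

\begin{theo}\label{structure}
The sheaves $\langle\lambda,V\rangle$ give an isomorphism $\bigoplus_{\lambda\vdash n}R(\Gamma_\lambda)\cong\sN_n$. An element of $\sN_n$ is zero if it is killed by every $\chi_\lambda$.
\end{theo}

We first describe a natural sheaf along one stratum. For $N\geq1$, let $J_N$ be the algebraic group of $N$-jets at the origin of automorphisms of $(\A^d,0,\cO^r)$. It is an extension of $\Gamma$ by a unipotent group. The $N$-jets of centred coordinates on the fibres of $Y$, together with $N$-jets of bases of $E$, form a $J_N$-torsor over $Y$. Hence a representation $V$ of $J_N^k\rtimes A_\lambda$ also gives an equivariant bundle $V_\bY$ on $Y^k$, and a natural sheaf $\langle\lambda,V\rangle$. Let $Y^k_\circ\subset Y^k$ be the locus of distinct points.

\begin{lem}\label{jets}
Let $F$ be a natural sheaf and let $\lambda\vdash n$. There are $N$, a finite dimensional representation $V$ of $J_N^k\rtimes A_\lambda$, and $A_\lambda$-equivariant isomorphisms $\delta_\lambda^*F_\bY\cong V_\bY$ over $Y^k_\circ$, compatible with morphisms of test families.
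\end{lem}
\begin{proof}
Let $V$ be the fibre of $F_{\bA_k}$ at $\sum\lambda_i0_i$, where $0_i$ is the origin of the $i$th copy. Let $\mu$ be the action of the scaling $\mathbb G_m$ on $V$. Choose $N\geq1$ greater than the difference of any two weights of $\mu$.

Consider a test family with disjoint sections $y_1,\dots,y_k$, and put $z=\sum\lambda_iy_i$. A \emph{frame} $\alpha=(x,e)$ consists of \'etale coordinates $x$ centred at $y_i$ and a basis $e$ of $E$, on an \'etale neighbourhood of each $y_i$. Frames exist \'etale locally on $B$, with any prescribed $N$-jet. A frame is a morphism from the disjoint union of the neighbourhoods to $\bA_k$. By naturality it gives an isomorphism
\[
\iota_\alpha\colon z^*F_\bY\longrightarrow V\otimes\cO_B,
\]
which is unchanged by shrinking the neighbourhoods and commutes with base change.

We claim that $\iota_\alpha$ depends only on the $N$-jet of $\alpha$. Let $\alpha=(x,e)$ and $\beta=(x',e')$ have the same $N$-jet. Replace $Y$ by a disjoint union of neighbourhoods on which both are defined. Let $\widetilde Y\to B\times\A^1$ be the deformation to the normal cone of the union of the sections, with parameter $s$. It is a test family with frames
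\[
\widetilde\alpha=(x/s,e),\qquad\widetilde\beta=(x'/s,e').
\]
The ideal of the sections pulls back into $s\cO_{\widetilde Y}$, so these frames agree modulo $s^N$. Therefore $g(s)=\iota_{\widetilde\beta}\iota_{\widetilde\alpha}^{-1}$ is congruent to $1$ modulo $s^N$. Where $s$ is invertible we have $\widetilde Y=Y\times\mathbb G_m$ and
\[
g(s)-1=\mu(s)^{-1}\bigl(g(1)-1\bigr)\mu(s).
\]
In a weight basis, each entry of the right side is an entry of $g(1)-1$ times a power $s^a$ with $a<N$. It is divisible by $s^N$ in $\cO_B[s]$, so it vanishes. Thus $g(1)=1$, proving the claim.

A $B$-point $g$ of $J_N^k$ is represented by a polynomial frame on $\bA_k\times B$, and so acts on $V\otimes\cO_B$. Compatibility with composition gives $\iota_{g\alpha}=\iota_g\iota_\alpha$. These actions are functorial in $B$. Together with the permutations of the copies of $\bA$, they make $V$ an algebraic representation of $J_N^k\rtimes A_\lambda$. Finally, base change an arbitrary test family to $Y^k_\circ$ and use the tautological sections. The maps $\iota_\alpha$ descend from the torsor of jets to the required isomorphism.
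\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $Z_k\subset\Sym^nY$ be the closed set of cycles with at most $k$ distinct points. For $n\geq1$ we have $Z_0=\emptyset$ and $Z_n=\Sym^nY$. We show by induction on $k$ that a natural sheaf $F$ supported on $Z_k$ lies in the span of the proposed generators.

The ideal
\[
\mathfrak a=\ker\Bigl(\cO\to\bigoplus_{\ell(\lambda)=k}\delta_{\lambda*}\cO\Bigr)
\]
is natural and has zero set $Z_k$. Some power of $\mathfrak a$ kills $F_\bA$. By the existence of charts, the same power kills every $F_\bY$. Filtering by powers of $\mathfrak a$, we may assume $\mathfrak aF=0$.

Let $j$ be the inclusion of the complement of $Z_{k-1}$. Over this open set, the partial diagonals $Y^k\subset Y^n$ are closed and pairwise disjoint. Taking $\fS_n$-invariants is exact, so there $\mathfrak a$ cuts out $\coprod_{\ell(\lambda)=k}Y^k_\circ/A_\lambda$. These group actions are free. Lemma \ref{jets} therefore gives representations $V_\lambda$ of jet groups and a natural isomorphism
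\[
j^*F\cong j^*F',\qquad F'=\bigoplus_{\ell(\lambda)=k}\langle\lambda,V_\lambda\rangle.
\]
Let $F''$ be the kernel of the difference map $F\oplus F'\to j_*j^*F$. It is coherent, and it is natural by flat base change and Lemma \ref{flat}. Its projections to $F$ and $F'$ have kernels and cokernels supported on $Z_{k-1}$. By induction, $[F]-[F']$ is in the required span. So is $[F']$, because $V_\lambda$ has a filtration on whose quotients the unipotent radical acts trivially. This proves generation.

Next, suppose $\ell(\nu)\leq\ell(\lambda)$. The image of $\delta_\nu$ meets \eqref{component} only if $\nu=\lambda$. In that case the preimage of \eqref{component} consists of copies of $(\A^d)^k$, permuted simply transitively by $A_\lambda$. Thus
\[
\chi_\lambda\langle\nu,V\rangle=0\quad(\nu\neq\lambda),\qquad\chi_\lambda\langle\lambda,V\rangle=V\cdot\bigl[\cO((\A^d)^k)\bigr].
\]
The last factor is $1$ plus terms of positive degree, so it is a unit. Given virtual representations $V_\nu$, not all zero, choose $\lambda$ of maximal length with $V_\lambda\neq0$. Then $\chi_\lambda(\sum_\nu\langle\nu,V_\nu\rangle)\neq0$. This proves both remaining assertions.
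\end{proof}

If $W_m$ are $\mathbb Z/2$-graded representations of $\Gamma$, then $\bigotimes_iW_{\lambda_i}$ is a representation of $\Gamma_\lambda$, with Koszul signs. Its class depends only on the classes of the $W_m$. Indeed, the supertrace of $(g_i)\sigma$ is the product, over the cycles of $\sigma$, of the supertraces of the products of the $g_i$ along the cycles. We call a sequence $\xi_n\in\sN_n$ \emph{factorizable} if
\[
\chi_\lambda(\xi_{|\lambda|})=\bigotimes_i\chi_{(\lambda_i)}(\xi_{\lambda_i})\quad\text{for all }\lambda.
\]

\begin{cor}\label{factor}
Let $(\xi_n)$ be factorizable. Suppose that, for some $V_m\in R(\Gamma)$,
\[
1+\sum_{n\geq1}q^n\chi_{(n)}(\xi_n)=\Exp\Bigl([\cO(\A^d)]\sum_{m\geq1}V_mq^m\Bigr).
\]
Then $\xi_n=\sum_{\lambda\vdash n}\langle\lambda,\bigotimes_iV_{\lambda_i}\rangle$.
\end{cor}
\begin{proof}
Summed over $n$, the sections of the right side on $\bA_k$ form the graded symmetric algebra on $k$ copies of $\bigoplus_mV_m\otimes\cO(\A^d)$. This is the tensor product of $k$ symmetric algebras. So the right side is factorizable and has the same values of $\chi_{(n)}$ as $\xi_n$. All the $\chi_\lambda$ therefore agree, and Theorem \ref{structure} applies.
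\end{proof}

\section{Virtual structure sheaves}\label{virtual}

From now on $d=3$. We construct $\cO^\vir$ as an alternating sum of canonically defined sheaves. In higher rank we use only an obstruction sheaf with a cone in it, and glue Koszul homology sheaves by the method of Kiem and Savvas \cite{KS}. Almost perfect obstruction theories in their sense were constructed on Quot schemes of points of projective threefolds in \cite{Mi}.

\subsection{The obstruction cone}
Let $0\to\cI\to E\to\cQ\to0$ be the universal sequence over $\Quot^n(\bY)$, and put
\[
\Ob=\mathcal Ext^3_\pi(\cQ,\cI).
\]
The sheaf $\cQ$ has finite support over the Quot space and projective dimension at most three. So $\Ob$ is coherent. For an affine scheme $P\to\Quot^n(\bY)$ and an $\cO_P$-module $J$, we have $\Gamma(\Ob_P\otimes J)=\Ext^3(\cQ_P,\cI_P\otimes J)$.

Let $P\subset P'$ be a square zero extension over $B$ with ideal $J$. The usual obstruction to extending $\cQ_P$ flatly lies in $\Ext^2(\cQ_P,\cQ_P\otimes J)$. It is computed by lifting a locally free resolution and squaring the differential. Let
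\[
\ob\in\Gamma(\Ob_P\otimes J)
\]
be its image under the connecting map. This class is functorial in the extension. Both $\Ob$ and $\ob$ depend only on an \'etale neighbourhood of the support of $\cQ$, so they are compatible with morphisms of test families.

Now take $P$ \'etale over $\Quot^n(\bY)$, embedded with ideal $\mathcal J$ in an affine scheme $A$ smooth over $B$. The first order neighbourhood of $P$ gives $\ob\in\Gamma(\Ob_P\otimes\mathcal J/\mathcal J^2)$. We view this as a map from the normal cone $C_{P/A}$ to the sheaf $Z\mapsto\Gamma(Z,\Ob_Z)$ on the big \'etale site of $P$. Let $\mathfrak c$ be its image sheaf.

This image does not depend on $A$: for a second embedding, $C_{P/A\times_BA'}\to C_{P/A}$ is smooth, surjective and compatible with $\ob$. Normal cones commute with flat base change, so $\mathfrak c$ is compatible with \'etale localization and with flat morphisms of test families. By charts, it is compatible with all morphisms. For a surjection $F\to\Ob_P$ from a vector bundle, let $C_F\subset F$ be the preimage of $\mathfrak c$.

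Suppose that $\Ob$ and $\pm\ob$ are the obstruction sheaf and obstruction classes of a perfect obstruction theory with dual complex $[F_0\to F_1]$. Then $C_{F_1}$ is the cone of Behrend and Fantechi \cite{BF}, since both are the image of $C_{P/A}\times_PF_0\to F_1$. This happens in the following two cases.

\begin{prop}\label{compare}
Up to sign, $(\Ob,\ob)$ is induced by
\begin{enumerate}
\item the critical obstruction theory of $\Quot^n(\bA)$, equivariantly for $\Gamma$;
\item the trace-free obstruction theory of ideal sheaves, when $E=\cO$ and $Y$ is open in a family of expansions as in \cite{MR}.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\mathsf T$ and $W$ be the standard representations of $GL_3$ and $GL_r$. Let $\mathsf M$ be the smooth moduli space of triples $a=(a_1,a_2,a_3)$ of $n\times n$ matrices with a map $i\colon W\to\C^n$ whose image generates $\C^n$ under $a$. Let $\cV$ be its tautological bundle. By \cite{BR}, $\Quot^n(\bA)$ is the critical locus of $\operatorname{tr}a_1[a_2,a_3]$. That is, it is the zero locus of the section $s=(a\wedge a,0)$ of
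\[
F_1=\Omega_{\mathsf M}\otimes\Lambda^3\mathsf T=\ker\Bigl((\cEnd\,\cV\otimes\Lambda^2\mathsf T)\oplus(\cHom(\cV,W)\otimes\Lambda^3\mathsf T)\to\cEnd\,\cV\otimes\Lambda^3\mathsf T\Bigr).
\]
The displayed map is $(b,j)\mapsto[a,b]\pm ij$. It is surjective, being the transpose of the infinitesimal action of $GL_n$.

Resolve $\cQ$ by the Koszul complex $\cV\otimes\Lambda^\bullet\mathsf T^\vee\otimes\cO_{\A^3}$ of $x-a$. Then $R\pi_*R\cHom(\cQ,\cQ)$ is the complex $(\cEnd\,\cV\otimes\Lambda^\bullet\mathsf T,[a,-])$. The constant homomorphisms give a quasi-isomorphism
\[
\cHom(\cV,W)\otimes\Lambda^3\mathsf T[-3]\longrightarrow R\pi_*R\cHom(\cQ,E),
\]
and their map to the first complex is $j\mapsto ij$. Taking the cone identifies $\Ob$ with the quotient of $F_1$ by $[a,\cEnd\,\cV\otimes\mathsf T]$, which is the cokernel of $ds$. The connecting map is $b\mapsto(b,0)$. If $\widetilde a$ lifts $a$ over a square zero extension, the lifted Koszul differential has square $\pm\widetilde a\wedge\widetilde a$. So $\ob$ is the class of $\pm s$, as required.

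(2) Let $I$ be the ideal sheaf on the expansion over an affine base $P$, and let $Q=\cO/I$. There is an exact sequence
\[
H^2(I\otimes J)\to\Ext^2(I,I\otimes J)\to\Ext^3(Q,I\otimes J)\to H^3(I\otimes J)\to\Ext^3(I,I\otimes J).
\]
For $p\geq2$ we have $H^p(I\otimes J)=H^p(\cO\otimes J)$. Under this identification the two outer maps are induced by the identity of $I$, so they are injective and split by the trace. Hence
\[
\Ext^2(I,I\otimes J)_0\cong\Ext^3(Q,I\otimes J).
\]
Obstruction classes of perfect complexes are products of Atiyah and Kodaira--Spencer classes \cite{HT}. They therefore commute, up to sign, with the morphism $Q\to I[1]$. So the isomorphism takes the obstruction class of $I$ to $\pm\ob$.
\end{proof}

\subsection{Koszul homology}
By Proposition \ref{compare}(1) and the existence of charts, every $C_F$ is a closed cone in $F$. Indeed, it is locally the preimage of $B\times C_{F_1}$ under a lift $F\to F_1$. Define coherent sheaves on $P$ by
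\[
\mathcal H_i=H_i\bigl(\Lambda^\bullet F^\vee\otimes\cO_{C_F}\bigr)=\mathcal Tor_i^{\cO_F}(\cO_{C_F},\cO_P).
\]

\begin{lem}
The sheaves $\mathcal H_i$ are canonically independent of $F$.
\end{lem}
\begin{proof}
A map $\gamma\colon F'\to F$ over $\Ob$ satisfies $\gamma^{-1}C_F=C_{F'}$. It induces, functorially, a map $\gamma^*$ on Koszul homology. If $\gamma$ is surjective then it is flat, and $\gamma^*$ is an isomorphism.

In general, factor $\gamma$ as the inclusion $F'\to F'\oplus F$ followed by the surjection $(\gamma,1)$. The isomorphism $(\gamma,1)^*$ is inverse to the map induced by $F\subset F'\oplus F$. So $\gamma^*$ does not depend on $\gamma$. Since $P$ is affine, maps over $\Ob$ exist in both directions. They induce inverse isomorphisms, which satisfy the cocycle condition.
\end{proof}

The $\mathcal H_i$ thus glue to sheaves on $\Quot^n(\bY)$. They are compatible with flat morphisms of test families, and then with all morphisms by the proof of Lemma \ref{flat}. In particular they descend to families over stacks. We define
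\[
\cO^\vir=\sum_i(-1)^i[\mathcal H_i].
\]
In both cases of Proposition \ref{compare} this is the usual virtual structure sheaf. By flat base change and Lemma \ref{flat}, the sheaves $R^ph_*(\mathcal H_i\otimes\Theta)$ are natural. Only finitely many are nonzero, as can be checked on $\bA$. We obtain classes
\begin{equation}\label{xi}
\xi_n=(-1)^{rn}\sum_{i,p}(-1)^{i+p}\bigl[R^ph_*(\mathcal H_i\otimes\Theta)\bigr]\in\sN_n.
\end{equation}

\begin{rem}\label{twist}
We explain the choice of $\Theta$; this remark is not needed for the proofs. Write $\chi(-,-)=R\pi_*R\cHom(-,-)$ and $K=K_{Y/B}$. The virtual tangent class over $B$ is $\chi(E,\cQ)+\chi(\cQ,E)-\chi(\cQ,\cQ)$. For a perfect complex $F$, the determinant of $R\pi_*(F\otimes^{\mathbf L}\cQ)$ is $(\det\pi_*\cQ)^{\operatorname{rk}F}$ times the norm of $\det F$. Since $\cQ$ has rank zero and trivial determinant, Serre duality gives $K^\vir=\Theta^2\otimes(K^{-r})^{(n)}$.
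\end{rem}

\section{Logarithmic Quot schemes of points}\label{log}

We write $\cA(\Sigma)$ for the Artin fan of a cone complex or cone space $\Sigma$; see \cite{CCUW,MR}.

\begin{defn}\label{logfam}
Let $\Sigma\to\Sigma_S$ be a map of cone complexes whose dual maps of monoids are integral and saturated. Let $S\to\cA(\Sigma_S)$ be a map from an algebraic stack. A \emph{logarithmic family} of threefolds is a separated representable morphism $X\to S$ together with a smooth $S$-morphism of relative dimension three
\[
X\longrightarrow S\times_{\cA(\Sigma_S)}\cA(\Sigma).
\]
We let $T$ be the relative tangent bundle of this smooth morphism, and put $K=\det T^\vee$.
\end{defn}

The condition on monoids implies that $\cA(\Sigma)\to\cA(\Sigma_S)$ is flat, and that its base changes along maps of Artin fans are computed on cone complexes. For an snc pair with $m$ boundary components, take $\Sigma_S=0$ and let $\Sigma\subset\mathbb R^m_{\geq0}$ be the fan of nonempty intersections. Then $T=T_X(-\log D)$.

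Write $(v_1,\dots,v_n)$ for a point of the fibre power $\Sigma^n$ over $\Sigma_S$.

\begin{defn}\label{model}
A \emph{model} is an $\fS_n$-invariant subdivision $U$ of $\Sigma^n$, possibly with finite index sublattices, such that
\begin{enumerate}
\item each locus $\{v_i=v_j\}$ is a subcomplex;
\item at least one of $S$ and $\cA(U)$ is flat over $\cA(\Sigma_S)$.
\end{enumerate}
\end{defn}

Condition (2) is automatic if $S$ is logarithmically smooth or if $\dim\Sigma_S\leq1$. This covers all the examples in the introduction. To achieve (1), embed a subdivision of $\Sigma$ as a fan in an orthant, and cut further along the hyperplanes $v_{i,a}=v_{j,a}$, where $a$ runs over the coordinates.

Fix a model. A permutation preserving a cone of $U$ fixes an interior point, so by (1) it acts trivially on that cone. Hence $\overline U=U/\fS_n$ is a cone space. For a cone $\sigma$ of $U$, the graphs of $v_1,\dots,v_n\colon\sigma\to\Sigma$ meet along faces, again by (1). They form a cone complex inside $\sigma\times_{\Sigma_S}\Sigma$. These complexes glue to $\Upsilon\to\overline U$. Set
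\[
\cB=S\times_{\cA(\Sigma_S)}\cA(\overline U),\qquad\cY=X\times_{\cA(\Sigma)}\cA(\Upsilon).
\]

Each cone of $\Upsilon$ maps isomorphically to a cone of $\overline U$, so $\cA(\Upsilon)\to\cA(\overline U)$ is \'etale. Thus $\cY\to\cB$ is smooth, and
\begin{equation}\label{tangent}
T_{\cY/\cB}\ \text{ is the pullback of }\ T.
\end{equation}
The map $\cY\to X\times_S\cB$ is locally a base change of a birational morphism of toric varieties. Hence $\cY\to\cB$ is representable and separated.

Consider the cones in the $n$th fibre power of $\Upsilon$ over $\overline U$ which list $v_1,\dots,v_n$ in some order. They form a subcomplex isomorphic to $U$. Consequently
\[
\cU=X^n\times_{\cA(\Sigma^n)}\cA(U)
\]
is an invariant open substack of $\cY^n$. It is the preimage of an open substack $\Sym^n_U\subset\Sym^n\cY$.

\begin{defn}
The stack $\Quot^n_{\log}(E)$ is the preimage of $\Sym^n_U$ in the relative Quot space of the pullback of $E$ to $\cY\to\cB$. It carries the class $\cO^\vir$ of Section \ref{virtual}. The map $\HC$ is the composite of $h$ with the natural map $\rho\colon\Sym^n_U\to\Sym^nX$.
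\end{defn}

\begin{rem}
For an snc pair and $E=\cO$, this recovers the spaces of \cite{MR,MR2}. There one chooses a cone structure on the space of finite subsets of $\Sigma$. A stable subscheme lies in the interior of the associated expansion and meets the component attached to each point of the subset. Pulling back the cone structure along $(v_i)\mapsto\{v_i\}$ gives a model $U$. The space $\overline U$ records multiplicities in addition to the subset, and forgetting them is \'etale on Artin fans. A stable subscheme determines its multiplicities, so the two moduli stacks coincide. The virtual structures agree by Proposition \ref{compare}(2). Logarithmic Quot spaces in much greater generality are due to Kennedy-Hunt \cite{KH}.
\end{rem}

\begin{prop}\label{push}
The map $\rho$ is proper with finite diagonal. For $\lambda\vdash n$ and $V\in R(\Gamma_\lambda)$,
\[
\rho_*\bigl(\langle\lambda,V\rangle_\cY\big|_{\Sym^n_U}\bigr)=\bigl(\delta_{\lambda*}V(T,E)\bigr)^{A_\lambda}\quad\text{in }G_0(\Sym^nX).
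\]
\end{prop}
\begin{proof}
The map $\cU\to X^n$ comes from a subdivision and a change of lattice, so it is proper with finite diagonal. The same is then true of $\cU\to\Sym^nX$. Since $\cU\to\Sym^n_U$ is finite and surjective, $\rho$ is universally closed. After a finite surjective base change, the diagonal of $\rho$ becomes
\[
\cU\times_{\Sym^n_U}\cU\longrightarrow\cU\times_{\Sym^nX}\cU.
\]
The source is finite over $\cU$ and the target has finite diagonal over $\cU$, so this map is finite. Hence the diagonal of $\rho$ is finite.

Let $U_\lambda$ be the subdivision that $U$ induces on a partial diagonal $\Sigma^k\subset\Sigma^n$ of type $\lambda$. The preimage of $\Sym^n_U$ under $\delta_\lambda\colon\cY^k\to\Sym^n\cY$ is
\begin{equation}\label{Ulambda}
\cU_\lambda=X^k\times_{\cA(\Sigma^k)}\cA(U_\lambda)\xrightarrow{\ \rho_\lambda\ }X^k.
\end{equation}
Locally, $\cA(U_\lambda)\to\cA(\Sigma^k)$ is a coarse moduli map followed by a proper birational map of toric varieties. So the derived pushforward of its structure sheaf is $\cO$.

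This equality survives base change along $S\to\cA(\Sigma_S)$. Indeed, by Definition \ref{model}(2), either that map is flat, or both $\cA(U_\lambda)$ and $\cA(\Sigma^k)$ are flat over $\cA(\Sigma_S)$. It also survives the further smooth base change to $X^k$. Thus $R\rho_{\lambda*}\cO=\cO_{X^k}$.

By \eqref{tangent}, the bundle associated to $V$ on $\cU_\lambda$ is $\rho_\lambda^*V(T,E)$. We have $\rho\delta_\lambda=\delta_\lambda\rho_\lambda$, and $\rho_\lambda$ is $A_\lambda$-equivariant. The result follows from the projection formula and the exactness of taking invariants.
\end{proof}

\section{Proof of the K-theoretic generating function}

We can now compute the classes $\xi_n$ of \eqref{xi}. Regard $T$ as the standard representation of $GL_3$, and write $\sF_r(q)=\sum_mV_mq^m$ with $V_m\in R(\Gamma)$.

\begin{theo}\label{universal}
In $\sN_n$ we have $\xi_n=\sum_{\lambda\vdash n}\langle\lambda,\bigotimes_iV_{\lambda_i}\rangle$.
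\end{theo}
\begin{proof}
We check the hypotheses of Corollary \ref{factor}. Over \eqref{component}, the Quot scheme of $\bA_k$ is $\prod_i\Quot^{\lambda_i}(\bA)$. Its obstruction sheaf and obstruction classes are direct sums, and its normal cone is the product of the normal cones. So the Koszul complex is the tensor product of those of the factors, and permutations act with Koszul signs.

The line bundle $\Theta$ is also the product of those of the factors. Exchanging two factors of length $m$ exchanges two determinants of rank $rm$, which introduces the sign $(-1)^{rm}$. This is the Koszul sign if $\Theta$ is given parity $rn$ on $\Quot^n$, as it is in \eqref{xi}. By the K\"unneth formula, $(\xi_n)$ is factorizable.

Let $t_1,t_2,t_3$ be the characters of the coordinates on $\A^3$. Put $\ft=t_1t_2t_3$ and $[x]=x^{1/2}-x^{-1/2}$. For the critical obstruction theory, \cite[Theorem A]{FMR} states that, equivariantly for the maximal torus of $\Gamma$,
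\begin{multline*}
\sum_n\bigl((-1)^rq\bigr)^n\chi\bigl(\Quot^n(\bA),\cO^\vir\otimes(K^\vir)^{1/2}\bigr)\\
=\Exp\left(\frac{[\ft^r]}{[\ft][\ft^{r/2}q][\ft^{r/2}q^{-1}]}\cdot\frac{[t_1t_2][t_1t_3][t_2t_3]}{[t_1][t_2][t_3]}\right).
\end{multline*}
The case $r=1$ is from \cite{Ok}. The right side is unchanged by inverting all the $t_i$, so the convention for weights is immaterial. Since $h$ is proper, the localization theorem identifies these Euler characteristics with the characters of cohomology. By Proposition \ref{compare}(1), their $\cO^\vir$ is ours.

In the notation of that proposition, $K_{\mathsf M}=\ft^{n^2}\Theta$ and $\dim\mathsf M=2n^2+rn$. Hence
\[
K^\vir=K_{\mathsf M}^2\,\ft^{-\dim\mathsf M}=\Theta^2\,\ft^{-rn}.
\]
Substituting $q\ft^{r/2}$ for $q$ gives
\[
1+\sum_{n\geq1}q^n\chi_{(n)}(\xi_n)=\Exp\left(-\frac{q(1+\ft+\dots+\ft^{r-1})}{(1-q)(1-q\ft^r)}\cdot\frac{\prod_{i<j}(1-t_it_j)}{\prod_i(1-t_i)}\right).
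\]
The character of $K$ is $\ft$, and that of $T\otimes K$ is $\sum_{i<j}t_it_j$. So the argument of $\Exp$ is $\sF_r(q)[\cO(\A^3)]$. Characters of $\Gamma$ are determined on the maximal torus, and Corollary \ref{factor} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{nekrasov}]
Evaluate Theorem \ref{universal} on the family $\cY\to\cB$ of Section \ref{log}, using \eqref{eval}. Restrict to $\Sym^n_U$ and apply $\rho_*$. The left side becomes $(-1)^{rn}\HC_*(\cO^\vir\otimes\Theta)$. By Proposition \ref{push}, the right side becomes the coefficient of $q^n$ in $\Exp\sF_r(q)$. Since $\delta_\lambda^*L^{(n)}=\boxtimes_iL^{\lambda_i}$ equivariantly, tensoring with $L^{(n)}$ replaces $V_m$ by $V_m\otimes L^m$. This proves the theorem.

For the corollary, apply the theorem to $[X/G]\to BG$ and push forward to $BG$. By the K\"unneth formula, the cohomology of \eqref{Exp} is the graded symmetric algebra on $\bigoplus_mH^*(X,V_m)q^m$. Its class is the plethystic exponential.
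\end{proof}

Without factorization, the same method still expresses the logarithmic theory through the absolute one. Fix further bundles $E_1,\dots,E_s$ on $X$, and enlarge $\Gamma$ by the corresponding general linear groups. Let $\Phi$ be a tensor product of Schur functors of the bundles $\pi_*(\cQ\otimes E_j)$ and their duals, and of complexes $R\pi_*R\cHom(\cQ,\cQ\otimes E_j)$.

\begin{theo}\label{insertions}
There are $V_\lambda\in R(\Gamma_\lambda)$, depending only on $n$, the expression $\Phi$ and the ranks, such that for every logarithmic family and every model
\[
\HC_*(\cO^\vir\otimes\Phi)=\sum_{\lambda\vdash n}\bigl(\delta_{\lambda*}V_\lambda(T,E,E_1,\dots,E_s)\bigr)^{A_\lambda}.
\]
They are determined by equivariant Euler characteristics on Quot schemes of disjoint unions of copies of $\A^3$.
\end{theo}
\begin{proof}
Sections \ref{natural} and \ref{generators} apply without change to test families with a list of bundles. The direct images $R^ph_*$ of the cohomology sheaves of $\mathcal H_i\otimes^{\mathbf L}\Phi$ are natural by Lemma \ref{flat}. Expand their alternating sum by Theorem \ref{structure}, and apply Proposition \ref{push}.
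\end{proof}

\section{Studying the virtual cycle}\label{cycles}

Let $\bY$ be a test family in which $Y$ and $B$ are smooth quasi-projective varieties. There is a global surjection $F\to\Ob$ from a vector bundle. The critical obstruction theory has virtual dimension zero, so $C_F$ has pure dimension $\dim B+\operatorname{rk}F$. Put
\[
[\Quot^n(\bY)]^\vir=0_F^![C_F]\in A_{\dim B}(\Quot^n(\bY)).
\]
Comparing two choices of $F$ with their direct sum shows that this is independent of $F$. It commutes with smooth base change. In the cases of Proposition \ref{compare}, it is the class of \cite{BF}.

\begin{prop}\label{smoothchow}
Put $\gamma=c_3(T_{Y/B}\otimes K_{Y/B})$. In $A_{\dim B}(\Sym^nY)_{\mathbb Q}$,
\[
(-1)^{rn}h_*[\Quot^n(\bY)]^\vir=\sum_{\lambda\vdash n}\frac1{|A_\lambda|}\Bigl(\prod_i\frac{r\sigma_2(\lambda_i)}{\lambda_i}\Bigr)\delta_{\lambda*}\bigl(\gamma^{\boxtimes\ell(\lambda)}\cap[Y^{\ell(\lambda)}]\bigr).
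\]
\end{prop}
\begin{proof}
Apply the Riemann--Roch transformation $\tau$ of \cite[Theorem 18.3]{Fu} to Theorem \ref{universal}, evaluated on $\bY$. We have
\[
\tau(\cO^\vir)=\td(F)^{-1}\cap0_F^!\tau(\cO_{C_F}),
\]
which is the virtual cycle plus terms of lower dimension. So the left side of the proposition is the part of $\tau(\xi_n)$ of dimension $\dim B$.

For the right side we use the Lefschetz--Riemann--Roch theorem \cite{BFQ}. Let a finite group $A$ act on a smooth quasi-projective variety $W$, let $p$ be a finite invariant map to a quasi-projective scheme, and let $V$ be an equivariant bundle. Then
\[
\tau\bigl((p_*V)^A\bigr)=\frac1{|A|}\sum_{g\in A}p_*\left(\frac{\ch_g(V|_{W^g})}{\ch_g(\Lambda_{-1}N_g^\vee)}\td(W^g)\cap[W^g]\right).
\]
Here $N_g$ is the normal bundle of the fixed locus, and $\ch_g$ weights each eigenbundle by its eigenvalue.

Take $p=\delta_\lambda$ and $V=\boxtimes_iV_{\lambda_i}$. The fixed locus of $g\in A_\lambda$ has one factor $Y$ for each cycle of $g$. Consider a cycle of length $j$ on parts of size $m$. Its contribution to the numerator is $\ch\psi^jV_m$, where $\psi^j$ is the Adams operation. Its contribution to the denominator has constant term
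\[
\prod_{\zeta^j=1,\ \zeta\neq1}(1-\zeta)^3=j^3.
\]
The definition of $\sF_r$ gives $\ch V_m=rm\gamma+(\text{higher codimension})$, so $\ch\psi^jV_m$ begins with $j^3rm\gamma$. In dimension $\dim B$, the cycle therefore contributes $rm\gamma$ at a point of multiplicity $jm$.

Now sum over $\lambda$ and $g$ by the exponential formula for permutations, in which a $j$-cycle has weight $1/j$. The result is
\[
\exp\Bigl(\sum_{j,m\geq1}\frac{rm}j\,q^{jm}\,\delta_{(jm)*}\gamma\Bigr),
\]
with products formed on the fibre powers of $Y$ over $B$. Since $\sum_{jm=a}m/j=\sigma_2(a)/a$, this is the stated formula.
\end{proof}

Let $(X,D)$ be a quasi-projective snc pair. Call a model \emph{quasi-projective} if $\cY\to\cB$ is the quotient, by a torus $H$, of a map $Y\to B$ of smooth quasi-projective varieties.

\begin{lem}
Every model has a quasi-projective refinement.
\end{lem}
\begin{proof}
First cut $U$ along all the hyperplanes $v_{i,a}=v_{j,a}$. By barycentric subdivision, toric resolution and a second barycentric subdivision, we can then make $\overline U$ a fan of faces of an orthant $\mathbb R^N_{\geq0}$ with its standard lattice. Thus $\cB=[B/\mathbb G_m^N]$ with $B\subset\A^N$ open.

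The function $\sum_{i,a}|x_a-v_{i,a}|$ is well defined on $\Sigma\times\overline U$ and convex on each cone. Its domains of linearity form a projective subdivision. The graph of $v_i$ is an intersection of walls. It is not cut further, because $v_{i,a}-v_{j,a}$ has constant sign on each cone of $U$. So $\Upsilon$ is a subfan, and $Y=\cY\times_\cB B$ is open in a variety projective over $X\times B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chow}]
Take a quasi-projective model. The connected group $G\times H$ acts on the smooth quasi-projective varieties $Y$ and $B$, so they have linearized ample line bundles. The finite dimensional Borel constructions defining equivariant Chow groups \cite{EG} can therefore be chosen smooth and quasi-projective. The construction above, applied to them, defines an equivariant virtual cycle satisfying Proposition \ref{smoothchow}. Its restriction to the open substack $\Quot^n_{\log}(E)$ is, by definition, $[\Quot^n_{\log}(E)]^\vir$.

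Restrict the formula of Proposition \ref{smoothchow} to $\Sym^n_U$ and push it forward by $\rho$. The maps $\rho_\lambda$ of \eqref{Ulambda} are proper and birational. By \eqref{tangent}, $\gamma$ is the pullback of $c_3(T\otimes K)$. So each term pushes forward to the same term on $X$, and their sum is the expansion of the exponential in the theorem. Taking degrees and using $\log M(q)=\sum_m\sigma_2(m)q^m/m$ gives the last assertion.

Finally let $E=\cO$. Refining a model pulls back the Hilbert scheme and its relative obstruction theory along a proper birational map $\cB'\to\cB$. The virtual class then pushes forward to the virtual class, as in \cite[Theorem 5.2.1]{MR}. The formula follows for every model.
\end{proof}

\section{Degenerations and logarithmic cobordism}

We end by computing how $Z$ behaves under degeneration. Let $X\to C$ be a proper snc degeneration of threefold pairs over a smooth connected curve, with smooth fibre $X_t$ and reduced special fibre $\bigcup_iX_i$. Let $G$ act on $X$, $E$ and $L$, trivially on $C$ and preserving every $X_i$ and every boundary component. Give each intersection $X_I=\bigcap_{i\in I}X_i$ its induced boundary. Give $X_{ij}\times\PP^1$ the additional boundary $X_{ij}\times\{0,\infty\}$, and pull back $E$ and $L$ to it. We omit boundaries from the notation.

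\begin{cor}
We have
\[
Z(X_t)=\frac{\prod_iZ(X_i)}{\prod_{i<j}Z(X_{ij}\times\PP^1)}.
\]
\end{cor}
\begin{proof}
By flatness and the Mayer--Vietoris resolution of the structure sheaf of the special fibre,
\[
\chi\bigl(X_t,\sF_r(qL)\bigr)=\sum_{I\neq\emptyset}(-1)^{|I|-1}\chi\bigl(X_I,\sF_r(qL)|_{X_I}\bigr).
\]
The restriction $T|_{X_I}$ is an extension of the logarithmic tangent bundle of $X_I$ by an equivariantly trivial bundle of rank $|I|-1$. If $|I|\geq3$, then $T\otimes K=\Lambda^2T^\vee$ has a trivial quotient line bundle on $X_I$, so $\sF_r|_{X_I}=0$. If $|I|=2$, the Euler characteristic equals the one for $X_I\times\PP^1$, since $T_{\PP^1}(-\log\{0,\infty\})$ is trivial. Now apply Corollary \ref{nekrasov}.
\end{proof}

\begin{eg}\label{notcob}
The denominator can be nontrivial. Consider the pair $(\PP^2\times\PP^1,\PP^2\times\{0,\infty\})$, with $E=L=\cO$ and $G$ the torus of $\PP^2$. By localization, the coefficient of $q$ in $Z$ is
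\[
-\chi\bigl(\PP^2,(1-K_{\PP^2})\Lambda_{-1}\Omega_{\PP^2}\bigr)=\sum_{p\in(\PP^2)^G}\bigl(K_{\PP^2}|_p-1\bigr)\neq0.
\]
This pair degenerates equivariantly to two copies of itself, so the double point relation of \cite{Gu} would force $Z=1$. Thus the K-theoretic series does not factor through the logarithmic cobordism group, or through its equivariant analogue.
\end{eg}

\begin{thebibliography}{CCUW}
\bibitem[BFQ]{BFQ} P. Baum, W. Fulton and G. Quart, \emph{Lefschetz--Riemann--Roch and coherent sheaves on singular varieties}, Acta Math. 143 (1979).
\bibitem[BR]{BR} S. Beentjes and A. T. Ricolfi, \emph{Virtual counts on Quot schemes and the higher rank local DT/PT correspondence}, Math. Res. Lett. 28 (2021).
\bibitem[BF]{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997).
\bibitem[CCUW]{CCUW} R. Cavalieri, M. Chan, M. Ulirsch and J. Wise, \emph{A moduli stack of tropical curves}, Forum Math. Sigma 8 (2020).
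\bibitem[Cl]{Cl} E. Cliff, \emph{Universal factorization spaces and algebras}, Math. Res. Lett. 26 (2019).
\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998).
\bibitem[ET]{ET} D. B. A. Epstein and W. P. Thurston, \emph{Transformation groups and natural bundles}, Proc. London Math. Soc. 38 (1979).
\bibitem[FMR]{FMR} N. Fasola, S. Monavari and A. T. Ricolfi, \emph{Higher rank K-theoretic Donaldson--Thomas theory of points}, Forum Math. Sigma 9 (2021).
\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem[Gu]{Gu} J. L. Guzman, \emph{Logarithmic cobordism and Donaldson--Thomas invariants}, arXiv:2510.15085.
\bibitem[HT]{HT} D. Huybrechts and R. P. Thomas, \emph{Deformation-obstruction theory for complexes via Atiyah and Kodaira--Spencer classes}, Math. Ann. 346 (2010).
\bibitem[KH]{KH} P. Kennedy-Hunt, \emph{The logarithmic Quot space: foundations and tropicalisation}, arXiv:2308.14470.
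\bibitem[KS]{KS} Y.-H. Kiem and M. Savvas, \emph{K-theoretic generalized Donaldson--Thomas invariants}, Int. Math. Res. Not. (2022).
\bibitem[LP]{LP} M. Levine and R. Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. 176 (2009).
\bibitem[Li]{Li} J. Li, \emph{Zero dimensional Donaldson--Thomas invariants of threefolds}, Geom. Topol. 10 (2006).
\bibitem[Liu]{Liu} X. Liu, \emph{K-theoretic zero-dimensional Donaldson--Thomas invariants for local Calabi--Yau 4-folds}, arXiv:2612.38950.
\bibitem[MR]{MR} D. Maulik and D. Ranganathan, \emph{Logarithmic Donaldson--Thomas theory}, Forum Math. Pi 12 (2024).
\bibitem[MR2]{MR2} D. Maulik and D. Ranganathan, \emph{Logarithmic enumerative geometry for curves and sheaves}, arXiv:2311.14150.
\bibitem[Mi]{Mi} S. Mizyuk, \emph{Virtual invariants of Quot schemes of points on threefolds}, arXiv:2506.14490.
\bibitem[Ok]{Ok} A. Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, IAS/Park City Math. Ser. 24 (2017).
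\bibitem[PT]{PT} R. S. Palais and C.-L. Terng, \emph{Natural bundles have finite order}, Topology 16 (1977).
\bibitem[Re]{Re} J. V. Rennemo, \emph{Factorisability in K-theory}, arXiv:2512.09420.
\end{thebibliography}

\end{document}
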